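# Lie algebras of graph products of pro-$p$ groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamza showed that the Zassenhaus Lie algebra of a graph product of finitely generated pro-$p$ groups is the graph product of their Lie algebras. He showed the same for the lower central series when the vertex groups have torsion-free lower central quotients. We give a short, self-contained proof, in which the group acts on the completed enveloping algebra of the expected Lie algebra. Apart from basic facts on pro-$p$ groups, the only input is the Poincaré–Birkhoff–Witt theorem. One of the lemmas also yields, in a few lines, Hamza's answer to a question of Mináč, Rogelstad and Tân.

## 1. Introduction

Fix a prime $p$, and let $R$ be $\mathbb Z_p$ or $\mathbb F_p$. For a finitely generated pro-$p$ group $Q$, define closed subgroups by $F^1Q=Q$ and, for $n\ge2$,

$$F^nQ=[Q,F^{n-1}Q]\quad\text{if }R=\mathbb Z_p,$$

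$$F^nQ=(F^{\lceil n/p\rceil}Q)^p\prod_{i+j=n}[F^iQ,F^jQ]\quad\text{if }R=\mathbb F_p .$$

These are the lower central series and the Zassenhaus filtration. Put

$$L(Q)=L(R,Q)=\bigoplus_{n\ge1}L^n(R,Q),\qquad L^n(R,Q)=F^nQ/F^{n+1}Q .$$

Commutators make $L(Q)$ a graded Lie algebra over $R$. For $R=\mathbb F_p$, taking $p$-th powers makes it a restricted Lie algebra, and we always treat it as such.

Let $\Gamma$ be a finite simple graph. Given pro-$p$ groups $G_v$ indexed by its vertices, the *graph product* $\Gamma(G_v)$ is the universal pro-$p$ group receiving homomorphisms from the $G_v$ whose images commute for adjacent vertices. Graph products of Lie algebras, and of restricted Lie algebras, are defined in the same way.

The following is the main theorem of Hamza's paper.

**Theorem A** ([Ha, Theorem 2]). *Let the $G_v$ be finitely generated pro-$p$ groups such that each $L(R,G_v)$ is torsion-free over $R$ (this is automatic for $R=\mathbb F_p$). Let $G=\Gamma(G_v)$. Then $L(R,G)$ is torsion-free over $R$, and the natural map*

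$$\alpha\colon \Gamma\big(L(R,G_v)\big)\longrightarrow L(R,G)$$

*is an isomorphism.*

We also prove the paper's other principal result, which answers [MRT, Question 2.13].

**Theorem B** ([Ha, Theorem 1]). *Let $Q$ be a finitely generated pro-$p$ group with $L(\mathbb Z_p,Q)$ torsion-free. Put $r_n=\operatorname{rank}L^n(\mathbb Z_p,Q)$ and $d_n=\dim L^n(\mathbb F_p,Q)$. If $n=mp^e$ with $p\nmid m$, then*

$$d_n=r_m+r_{mp}+\dots+r_{mp^e}.$$

### Previous work

Versions of Theorem A for discrete groups were known in three cases:

- free products, by Shmel'kin [Sh] and Lichtman [Li];
- right-angled Artin groups, by Droms and Duchamp–Krob (see [DK], [Wa]);
- graph products of elementary abelian $p$-groups over $\mathbb F_p$, by Panov and Rahmatullaev [PR].

The only proof of the general statement that I know is Hamza's. He writes $G$ as an amalgamated product and inducts on the number of vertices. The inductive step is Leoni's theorem that, with field coefficients, the Lie algebra functor preserves amalgams over strictly embedded subgroups (see also Leoni, Martínez-Pérez and Weigel [LMW]). This gives the result over $\mathbb F_p$ and $\mathbb Q_p$. To pass to $\mathbb Z_p$ he uses a separate torsion-freeness argument [Ha, §1.2]. That argument rests on Shmel'kin's theorem, the right-angled Artin case, and his results on strict filtered maps.

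Hamza proves Theorem B using strict filtered maps and a theorem of Hartl [Hr]. Theorem B also follows from [MRW, Theorem B], which Marmo, Riley and Weigel prove by commutator calculus.

### What is new

The theorems are Hamza's. The contribution here is a direct proof of Theorem A, which constructs the inverse of $\alpha$ for both rings $R$ at once. It uses no amalgams, no induction on the graph, no normal forms for graph products, and none of the results listed above.

Here is the idea. For free groups and right-angled Artin groups, Magnus's method embeds the group in the units of a completed enveloping algebra by $x\mapsto1+X$. In general this fails even for a single vertex. For example, if $p$ is odd, the nonabelian group of order $p^3$ and exponent $p^2$ has an abelian Zassenhaus Lie algebra.

However, a vertex group does act *linearly* on its completed enveloping algebra. The key observation (Lemma 1) is that arbitrary linear operators at the vertices extend to the enveloping algebra of the graph product, and that the extensions commute along edges. We use this twice, once for torsion-freeness and once to invert $\alpha$.

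Letting a product act on a model of itself is van der Waerden's trick [vdW]. A tensor factorisation like that of Lemma 1 appears for Hilbert spaces in Caspers–Fima [CF], where it is built from reduced words. Here it comes directly from the retractions onto the vertices.

## 2. Conventions and standard facts

Subscripts $u,v$ denote vertices, and superscripts on graded modules denote degrees. Graded Lie algebras live in positive degrees and are finitely generated as modules in each degree. A graph product of such algebras is again one, since it has a homogeneous presentation with finitely many generators in each degree.

We write $U(\mathfrak g)$ for the enveloping algebra and $U(\mathfrak g)^+$ for its part of positive degree. For restricted Lie algebras, all subalgebras, homomorphisms and enveloping algebras are the restricted ones. We use three standard facts.

**(PBW)** Suppose $\mathfrak g$ has an ordered module basis $(X_i)$. Then the ordered monomials $X^a=\prod_i X_i^{a_i}$ form a basis of $U(\mathfrak g)$, where $a_i<p$ in the restricted case ([Bo, Ch. I, §2.7], [Ja, Ch. V]). In particular $\mathfrak g\subset U(\mathfrak g)$. Also, if $\mathfrak g=\mathfrak a\oplus\mathfrak b$ as a module, where $\mathfrak a$ and $\mathfrak b$ are subalgebras that are free as modules, then multiplication $U(\mathfrak a)\otimes U(\mathfrak b)\to U(\mathfrak g)$ is bijective.

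**(Pro-$p$ groups)** Let $Q$ be a finitely generated pro-$p$ group. Then $L(Q)$ is generated by $L^1(Q)$, and every open subgroup contains some $F^nQ$. Let $I^n$ be the closure of the $n$-th power of the augmentation ideal in the completed group algebra $R[[Q]]$. Every open ideal contains some $I^n$. Every continuous function $Q\to R$ extends to a continuous linear form on $R[[Q]]$. See [DDMS], [RZ].

**(Leading terms)** Let $A$ be a profinite $R$-algebra with closed ideals $A=F^0A\supset F^1A\supset\cdots$ such that $F^iA\cdot F^jA\subset F^{i+j}A$. Let $\sigma\colon Q\to A^\times$ be a continuous homomorphism with image in $1+F^1A$. Then $\sigma(F^nQ)\subset1+F^nA$, and

$$\sigma_*\colon L(Q)\to\operatorname{gr}A,\qquad gF^{n+1}Q\mapsto \sigma(g)-1+F^{n+1}A\quad(g\in F^nQ)$$

is a Lie homomorphism. This observation goes back to Magnus; see [Lz1]. It follows from continuity and the identities

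$$gh-1=(g-1)+(h-1)+(g-1)(h-1),$$

$$g^{-1}h^{-1}gh-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big),$$

together with $g^p-1=(g-1)^p$ in characteristic $p$.

## 3. Graph products of Lie algebras

Let the $\mathfrak g_v$ be graded Lie algebras over a principal ideal domain, or graded restricted Lie algebras over $\mathbb F_p$. Put

$$\mathfrak g=\Gamma(\mathfrak g_v),\qquad U=U(\mathfrak g),\qquad U_v=U(\mathfrak g_v).$$

Throughout, $\operatorname{End}$ means linear endomorphisms over the ground ring.

**Lemma 1.** *Suppose $\mathfrak g$ is a free module. Then there are graded subalgebras $C_v\subset U$ such that multiplication $U_v\otimes C_v\to U$ is bijective, and such that the algebra homomorphisms*

$$\rho_v\colon\operatorname{End}(U_v)\to\operatorname{End}(U),\qquad \rho_v(f)(ac)=f(a)c\quad(a\in U_v,\ c\in C_v),$$

*have commuting images for adjacent vertices.*

*Proof.* Let $\mathfrak k_v$ be the kernel of the retraction $\mathfrak g\to\mathfrak g_v$ that is the identity on $\mathfrak g_v$ and zero on the other vertex algebras. Put $C_v=U(\mathfrak k_v)$. Since $\mathfrak g=\mathfrak g_v\oplus\mathfrak k_v$, PBW gives $U_v\otimes C_v\cong U$.

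Let $u$ and $v$ be adjacent. We have $\mathfrak g_v\subset\mathfrak k_u$, so $\mathfrak k_u=\mathfrak g_v\oplus(\mathfrak k_u\cap\mathfrak k_v)$. By PBW again, $U$ is spanned by the products

$$abc,\qquad a\in U_u,\quad b\in U_v,\quad c\in C_u\cap C_v .$$

Here $bc\in C_u$ and $ac\in C_v$, and $U_u$ commutes with $U_v$. Hence, for $f\in\operatorname{End}(U_u)$ and $h\in\operatorname{End}(U_v)$,

$$\rho_u(f)(abc)=f(a)\,b\,c,\qquad \rho_v(h)(abc)=\rho_v(h)(bac)=h(b)\,a\,c=a\,h(b)\,c .$$

So both composites send $abc$ to $f(a)h(b)c$. ∎

Note that $\rho_v$ preserves the degree of a homogeneous operator. For $x\in\mathfrak g_v$, it sends left multiplication by $x$ on $U_v$ to left multiplication by $x$ on $U$.

The first application is torsion-freeness. As in Labute's work [La], we detect torsion by comparing dimensions over different fields.

**Lemma 2.** *If the $\mathfrak g_v$ are graded Lie algebras over $\mathbb Z_p$ that are free as modules, then $\Gamma(\mathfrak g_v)$ is free as a module.*

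*Proof.* We first consider ordinary Lie algebras over a field $K$, where Lemma 1 always applies.

*Claim: the numbers $\dim\mathfrak g^n$ depend only on $\Gamma$ and the numbers $\dim\mathfrak g_v^m$, and not on the brackets or on $K$.*

Let $(\mathfrak h_v)$ be a second family over $K$ with the same dimensions. Put $\mathfrak h=\Gamma(\mathfrak h_v)$ and $W=U(\mathfrak h)$. By PBW there are graded linear isomorphisms $U(\mathfrak h_v)\cong U_v$. Transporting left multiplication along them gives a graded action of $\mathfrak h_v$ on $U_v$ with $\mathfrak h_v\cdot U_v=U_v^+$.

Apply $\rho_v$ to these actions. By Lemma 1 they combine to an action of $\mathfrak h$ on $U$, so $U$ is a graded $W$-module. Moreover,

$$\sum_v\mathfrak h_v\cdot U=\sum_vU_v^+C_v=\sum_v\mathfrak g_vU=U^+,$$

where the last equality holds because the $\mathfrak g_v$ generate $U$. Induction on the degree now gives $U=W\cdot1$. Thus $\dim U^n\le\dim W^n$, and equality holds by symmetry.

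Now take the $\mathfrak h_v$ abelian, and choose a homogeneous basis of each. Then $W$ is generated by these bases, subject only to the relations $xy=yx$ for $x,y$ at equal or adjacent vertices. So $W$ is the monoid algebra of the graded monoid with this presentation. Hence $\dim W^n$ is the number of elements of degree $n$ in that monoid, which does not involve $K$. Finally, the PBW identity

$$\sum_{n\ge0}(\dim U^n)\,t^n=\prod_{n\ge1}(1-t^n)^{-\dim\mathfrak g^n}$$

determines the numbers $\dim\mathfrak g^n$ recursively. This proves the claim.

Return to $\mathbb Z_p$. Graph products commute with extension of scalars, because presentations do. The families $(\mathfrak g_v\otimes\mathbb F_p)$ and $(\mathfrak g_v\otimes\mathbb Q_p)$ have the same dimensions, so the claim gives

$$\dim_{\mathbb F_p}(\mathfrak g^n\otimes\mathbb F_p)=\dim_{\mathbb Q_p}(\mathfrak g^n\otimes\mathbb Q_p).$$

A finitely generated $\mathbb Z_p$-module with this property is free. ∎

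## 4. A single group

Let $Q$ be a finitely generated pro-$p$ group. Taking leading terms of $Q\to R[[Q]]^\times$ gives a homomorphism of graded algebras

$$\theta\colon U(L(Q))\longrightarrow\operatorname{gr}R[[Q]]=\bigoplus_{n\ge0}I^n/I^{n+1}.$$

The next lemma is classical; see Jennings [Je], Quillen [Qu] and Hartl [Hr]. We include a proof so that the argument is complete. It uses Jennings's monomials and binomial coordinate functions, in the manner of Lazard [Lz2].

For a graded module $M$, write $\widehat M=\prod_nM^n$, filtered by the submodules $\prod_{m\ge n}M^m$.

**Lemma 3.** *If $L(Q)$ is free over $R$, then $\theta$ is an isomorphism. It is induced by an isomorphism of filtered topological $R$-modules $\widehat{U(L(Q))}\cong R[[Q]]$.*

*Proof.* The module $I^n/I^{n+1}$ is topologically spanned by the classes of the products $(g_1-1)\cdots(g_n-1)$ with $g_i\in Q$. These classes lie in the degree $n$ part of the image of $\theta$, which is finitely generated and hence closed. So $\theta$ is onto.

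Choose $x_1,x_2,\ldots\in Q$ representing a homogeneous basis $X_1,X_2,\ldots$ of $L(Q)$, with degrees $w_1\le w_2\le\cdots$. The list may be finite. Let $S=\mathbb Z_p$ if $R=\mathbb Z_p$, and $S=\{0,\dots,p-1\}$ if $R=\mathbb F_p$. Working successively modulo $F^2Q,F^3Q,\ldots$, we see that each $g\in Q$ is uniquely a convergent product

$$g=x_1^{\lambda_1(g)}x_2^{\lambda_2(g)}\cdots,\qquad\lambda_i(g)\in S .$$

The product map $\prod_iS\to Q$ is a continuous bijection of compact Hausdorff spaces, so the functions $\lambda_i$ are continuous.

For a PBW monomial $X^a$, of degree $|a|=\sum a_iw_i$, put

$$y^a=(x_1-1)^{a_1}(x_2-1)^{a_2}\cdots\in I^{|a|},\qquad \varphi_a(g)=\prod_i\binom{\lambda_i(g)}{a_i}\in R .$$

Then $y^a$ represents $\theta(X^a)$, and $\varphi_a$ extends to a continuous linear form on $R[[Q]]$. Expanding $y^b$ produces only ordered products $x_1^{j_1}x_2^{j_2}\cdots$ with $0\le j_i\le b_i$. Therefore

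$$\varphi_a(y^b)=\prod_i\sum_{j=0}^{b_i}(-1)^{b_i-j}\binom{b_i}{j}\binom{j}{a_i}=\delta_{ab},\tag{1}$$

since the inner sum is the coefficient of $t^{a_i}$ in $((1+t)-1)^{b_i}$.

Because $\theta$ is onto and $I^m\to0$, the ideal $I^{n+1}$ is the closed span of the $y^b$ with $|b|>n$. By (1), each $\varphi_a$ with $|a|=n$ therefore vanishes on $I^{n+1}$. By (1) again, the $y^b$ with $|b|=n$ are linearly independent modulo $I^{n+1}$. So $\theta$ is injective.

Finally, $X^a\mapsto y^a$ extends to a continuous filtered linear map $\widehat{U(L(Q))}\to R[[Q]]$ that induces $\theta$. Both filtrations are complete and separated, so this map is a filtered isomorphism. It is a homeomorphism by compactness. ∎

## 5. Proof of Theorem A

Put $\mathfrak g_v=L(G_v)$ and use the notation of Section 3. Each $\mathfrak g_v$ is free over $R$, being torsion-free and finitely generated in each degree. So $\mathfrak g$ is free, by Lemma 2 if $R=\mathbb Z_p$ and trivially if $R=\mathbb F_p$. In particular, Lemma 1 applies.

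The maps $G_v\to G$ induce maps $\mathfrak g_v\to L(G)$ whose images commute for adjacent vertices. These define $\alpha\colon\mathfrak g\to L(G)$. The $G_v$ generate $G$ topologically, so $\alpha$ is onto in degree one. Since $L^1(G)$ generates $L(G)$, the map $\alpha$ is onto. It remains to show that $\alpha$ is injective.

**Triangular operators.** For $M=U$ or $M=U_v$, let

$$T(M)=\prod_{m\le n}\operatorname{Hom}_R(M^m,M^n)$$

be the profinite algebra of filtration-preserving endomorphisms of $\widehat M$. Its elements are the formal sums $f_0+f_1+\cdots$, where $f_d\in\operatorname{End}(M)$ is homogeneous of degree $d$. Let $F^dT(M)$ consist of the sums with $f_0=\dots=f_{d-1}=0$. Then $\operatorname{gr}T(M)$ is a subalgebra of $\operatorname{End}(M)$. The group $1+F^1T(M)$ is pro-$p$, being an inverse limit of groups of unitriangular matrices over $R$.

Applied term by term, the maps of Lemma 1 give algebra homomorphisms $\rho_v\colon T(U_v)\to T(U)$, with commuting images for adjacent vertices. They are continuous, since each matrix entry of $\rho_v(f)$ depends linearly on finitely many entries of $f$.

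**The action of $G$.** Identify $\widehat{U_v}$ with $R[[G_v]]$ by Lemma 3. Left multiplication on $R[[G_v]]$ then gives a continuous homomorphism $\sigma_v\colon G_v\to T(U_v)^\times$.

Let $g\in G_v$ have class $\bar g\in\mathfrak g_v^1$. Multiplication by $g-1$ maps $I^n$ into $I^{n+1}$, and on $\operatorname{gr}R[[G_v]]=U_v$ it induces left multiplication by $\bar g$. Writing $\ell(x)$ for left multiplication by $x$ on $U$, we obtain

$$\rho_v\sigma_v(g)\equiv1+\ell(\bar g)\pmod{F^2T(U)}.\tag{2}$$

The homomorphisms $\rho_v\sigma_v$ have commuting images for adjacent vertices. By the universal property of $G$, they combine to a continuous homomorphism

$$\sigma\colon G\to1+F^1T(U).$$

**The inverse of $\alpha$.** Taking leading terms gives a Lie homomorphism $\sigma_*\colon L(G)\to\operatorname{End}(U)$. By (2), the two Lie homomorphisms

$$\sigma_*\alpha,\ \ell\colon\ \mathfrak g\to\operatorname{End}(U)$$

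agree on every $\mathfrak g_v^1$. These modules generate $\mathfrak g$, so $\sigma_*\alpha=\ell$. Evaluating at $1\in U$ gives

$$\sigma_*(\alpha(x))(1)=x\qquad\text{for all }x\in\mathfrak g\subset U .$$

Hence $\alpha$ is injective. Thus $L(G)\cong\mathfrak g$, and this module is free over $R$. ∎

## 6. Proof of Theorem B

By Lemma 3 and PBW, each $I^n/I^{n+1}$ is free over $\mathbb Z_p$, and hence so is each $\mathbb Z_p[[Q]]/I^n$. The reduction of this quotient modulo $p$ is the corresponding quotient of $\mathbb F_p[[Q]]$. So $\operatorname{gr}\mathbb Z_p[[Q]]$ and $\operatorname{gr}\mathbb F_p[[Q]]$ have the same Hilbert series. Computing both series by Lemma 3 and PBW gives

$$\prod_{n\ge1}\Big(\frac1{1-t^n}\Big)^{r_n}=\prod_{n\ge1}\Big(\frac{1-t^{pn}}{1-t^n}\Big)^{d_n}.$$

A power series $\prod_n(1-t^n)^{c_n}$ determines its exponents $c_n$. Therefore $d_n=r_n$ if $p\nmid n$, and $d_n=r_n+d_{n/p}$ if $p\mid n$. Iterating gives $d_{mp^e}=r_{mp^e}+\dots+r_{mp}+r_m$. ∎
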